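# Truncated current algebras and Schur positivity of two-row Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haglund conjectured that the Schur coefficients of $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ belong to $\mathbb N[q]$ for every partition $\mu$ and every positive integer $k$. We prove this for all $k$ and all two-row partitions $\mu=(a,b)$ with $b\ge k-1$. For the remaining two-row partitions we obtain the same positivity after multiplication by an explicit product of $q$-integers. The coefficients are expressed through the cohomology of the Lie algebra $\mathfrak{sl}_2[u]/(u^k)$ with coefficients in Schur modules. We show that this cohomology occurs only in degrees divisible by three, which extends the $\mathfrak{sl}_2$ case of the strong Macdonald theorem to nontrivial coefficients. Deforming the relation $u^k=0$ then turns each Schur coefficient into the Hilbert series of a finite-dimensional module.

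## 1. Introduction

The Macdonald polynomials [Mac] form a two-parameter basis of the ring of symmetric functions, containing the Schur, Hall–Littlewood and Jack bases as special cases. The Schur coefficients of their integral forms $J_\mu(x;q,t)$ are polynomials whose coefficients have both signs. Haglund conjectured that the signs disappear on the curves $t=q^k$:

$$\frac{J_\mu(x;q,q^k)}{(1-q)^{|\mu|}}\in\sum_\nu \mathbb N[q]\,s_\nu(x)\qquad(k=1,2,\ldots).\tag{1}$$

See [AHW, HKOY] for the conjecture and its variants.

Several special cases of (1) are due to Yoo [Y1, Y2] and Bhattacharya [Bh]. For $k=2$, Gelfand pairs show that the Schur coefficients of the Macdonald polynomial take nonnegative values, at parameters coming from finite fields [He] and in the Jack limit [AH]. These arguments apply to all shapes, but they do not control the individual powers of $q$.

This paper treats the partitions $\mu=(a,b)$ for arbitrary $k$. We prove (1) whenever $b\ge k-1$ (Corollary 10). To our knowledge, no earlier result gives (1) for every $k$ on a family whose second row is unbounded. We do not prove the full conjecture, and for $b\le k-2$ we obtain (1) only up to an explicit factor.

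Our main tool is the truncated current algebra $\mathfrak{sl}_2[u]/(u^k)$. Hanlon [Han] interpreted Macdonald's constant term identities as Euler characteristics of such algebras, and Fishel, Grojnowski and Teleman [FGT] computed their cohomology with trivial coefficients. Nontrivial coefficients enter as follows.

- A Schur coefficient for the shape $(a,a)$ is an Euler characteristic with coefficients in a Schur module, and the shape $(a,b)$ reduces to this case.
- The cohomology vanishes unless its degree is a multiple of three (Theorem 4). It therefore remains flat when $u^k$ is deformed to an arbitrary monic polynomial.
- The Cartan 3-cocycles arrange the cohomology groups into a free resolution, which removes the signs from the Euler characteristic.

Section 2 derives the Euler characteristic formula. Section 3 states the vanishing theorem and deduces the positivity from it. Section 4 proves the vanishing theorem by means of $D$-modules on the space of self-adjoint endomorphisms of a symplectic vector space. Section 5 comments on the cases left open. Section 4 uses only the notation of Section 3.1 and can be read separately.

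## 2. Two-row Macdonald polynomials

### 2.1. Definition of $F_{a,b}$

We use the notation of [Mac, Ch. VI] and write $[n]=(1-q^n)/(1-q)$. Fix an integer $k\ge1$ and set $t=q^k$ throughout. A symmetric function is called *Schur positive* if its Schur coefficients lie in $\mathbb N[q]$.

Let $a\ge b\ge0$ and $d=a-b$. The relation $J_\mu=c'_\mu Q_\mu$ [Mac, VI (8.3)] reads

$$\frac{J_{(a,b)}}{(1-q)^{a+b}}=[d]!\,[b]!\,\prod_{i=1}^{b}[k+d+i]\;Q_{(a,b)}.\tag{2}$$

We work with a different normalization:

$$F_{a,b}=\prod_{i=1}^{k-1}[k+d+i]\;Q_{(a,b)}.\tag{3}$$

**Example 1.** For $k=2$ one has

$$F_{1,1}=[2][4]\,s_{11},\qquad F_{2,2}=[3][5]\,s_{22}+q[5]\,s_{211}+q^2[3]\,s_{1111}.$$

### 2.2. Reduction to rectangles

**Lemma 2.** $F_{a,b}(x)$ is the coefficient of $y^d$ in $F_{a,a}(x,y)$, where $y$ is one additional variable. In particular, if $F_{a,a}$ is Schur positive, then so is $F_{a,b}$.

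*Proof.* The only horizontal strip of size $d$ that can be removed from $(a,a)$ leaves $(a,b)$. By the branching rule [Mac, VI (6.24), (7.14)], the coefficient of $y^d$ in $Q_{(a,a)}(x,y)$ is

$$\frac{(t^2;q)_d}{(qt;q)_d}\,Q_{(a,b)}(x).$$

At $t=q^k$ we have

$$(q^{k+1};q)_{k-1}\,\frac{(q^{2k};q)_d}{(q^{k+1};q)_d}=(q^{k+d+1};q)_{k-1}.$$

This gives the first assertion. The second follows from the branching rule for Schur functions. ∎

### 2.3. Euler characteristic formula

Set $\mathfrak g=\mathfrak{sl}_2(\mathbb C)$ and

$$\mathfrak g_k=\mathfrak g\otimes\mathbb C[u]/(u^k),\qquad U=\mathbb C^2\otimes\mathbb C[u]/(u^k).$$

Both are graded by $\deg u=1$, and $\dim_q$ denotes graded dimension. For a partition $\nu$ of $2a$, let $V_\nu=S_\nu(U)$ be the Schur module, regarded as a graded $\mathfrak g_k$-module. Let $f_\nu(q)$ be the coefficient of $s_\nu$ in $F_{a,a}$.

**Proposition 3.** We have

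$$(1-q)^{k-1}f_\nu(q)=\sum_i(-1)^i\dim_q\bigl(\Lambda^i(\mathfrak g_k/\mathfrak g)\otimes V_\nu\bigr)^{\mathfrak g}.\tag{4}$$

*Proof.* Let $\chi_\nu(z,q)=s_\nu(z,qz,\ldots,q^{k-1}z,z^{-1},\ldots,q^{k-1}z^{-1})$ be the character of $V_\nu$. The Cauchy identities for Macdonald and Schur functions give

$$\sum_\lambda Q_\lambda(x)P_\lambda(z,z^{-1})=\prod_i\frac1{(x_iz;q)_k\,(x_iz^{-1};q)_k}=\sum_\nu s_\nu(x)\chi_\nu(z,q).$$

Put $\Delta=(z^2;q)_k(z^{-2};q)_k$, and write CT for the constant term in $z$. By [Mac, VI (9.5) and §9, Ex. 1],

$$\tfrac12\,\mathrm{CT}\bigl(\Delta\,P_{(\lambda_1,\lambda_2)}(z,z^{-1})\bigr)=\delta_{\lambda_1,\lambda_2}\,\frac{(q^{k+1};q)_{k-1}}{(q;q)_{k-1}}.$$

Hence $(1-q)^{k-1}f_\nu=\frac12(q;q)_{k-1}\,\mathrm{CT}(\Delta\chi_\nu)$. On the other hand,

$$(q;q)_{k-1}\Delta=(1-z^2)(1-z^{-2})\prod_{j=1}^{k-1}(1-q^j)(1-q^jz^2)(1-q^jz^{-2}).$$

The last product is the alternating sum of the characters of $\Lambda^i(\mathfrak g_k/\mathfrak g)$. Thus (4) follows from Weyl's integration formula for $SL_2$. ∎

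The invariant spaces in (4) are dual to the relative Chevalley–Eilenberg cochains with coefficients in $V_\nu^*$. Therefore

$$(1-q^{-1})^{k-1}f_\nu(q^{-1})=\sum_i(-1)^i\dim_qH^i(\mathfrak g_k,\mathfrak g;V_\nu^*).\tag{5}$$

## 3. Cohomology of the truncated current algebra

### 3.1. Vanishing theorem

The space $U$ carries the symplectic form

$$\omega(v\otimes g,\,v'\otimes g')=\det(v,v')\cdot(\text{coefficient of }u^{k-1}\text{ in }gg'),$$

which is preserved by $\mathfrak g_k$. Set $K=Sp(U)$.

**Theorem 4** (Vanishing theorem)**.** For every finite-dimensional $K$-module $V$, one has $H^i(\mathfrak g_k,\mathfrak g;V)=0$ unless $3\mid i$.

The proof occupies Section 4. The theorem applies to $V_\nu^*$, which is a representation of $GL(U)$.

We quote two results on Lie algebra cohomology.

- **(HS)** Let $\mathfrak l=\mathfrak s\ltimes\mathfrak n$ be finite-dimensional with $\mathfrak s$ semisimple, and let $V$ be a finite-dimensional $\mathfrak l$-module. Pull-back along $\mathfrak l\to\mathfrak s$ and the cup product give an isomorphism $H^*(\mathfrak s)\otimes H^*(\mathfrak l,\mathfrak s;V)\cong H^*(\mathfrak l;V)$ [HS].
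- **(FGT)** The algebra $H^*(\mathfrak g_k;\mathbb C)$ is an exterior algebra on $k$ generators of degree three [FGT].

Together they give Theorem 4 for the trivial module.

### 3.2. Cartan cocycles

For a monic polynomial $f$ of degree $k$, set $A_f=\mathbb C[u]/(f)$. Each linear functional $w$ on $A_f$ defines a 3-cocycle on $\mathfrak g\otimes A_f$:

$$\theta_w(\xi_1\otimes g_1,\,\xi_2\otimes g_2,\,\xi_3\otimes g_3)=\operatorname{tr}([\xi_1,\xi_2]\xi_3)\,w(g_1g_2g_3).\tag{6}$$

Let $e_1,\ldots,e_r$ be the primitive idempotents of $A_f$, one for each distinct root of $f$.

**Lemma 5.** Let $V$ be a finite-dimensional $\mathfrak g\otimes A_f$-module. Suppose that the restrictions of $w^{(1)},\ldots,w^{(s)}$ to the span of $e_1,\ldots,e_r$ are linearly independent. Then $H^*(\mathfrak g\otimes A_f;V)$ is a free module over the exterior algebra on $\theta_{w^{(1)}},\ldots,\theta_{w^{(s)}}$.

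*Proof.* Take $\mathfrak l=\mathfrak g\otimes A_f$ and $\mathfrak s=\bigoplus_j\mathfrak g\otimes e_j$. Then $H^*(\mathfrak s)=\Lambda(\kappa_1,\ldots,\kappa_r)$, where $\kappa_j$ is the Cartan class of the $j$th summand. The restriction of $\theta_w$ to $\mathfrak s$ is $\sum_jw(e_j)\kappa_j$. By (HS), therefore,

$$\theta_w\in\sum_jw(e_j)\kappa_j+H^3(\mathfrak l,\mathfrak s;\mathbb C).$$

Complete the $s$ given classes by suitable $\kappa_j$'s to classes $\eta_1,\ldots,\eta_r$ whose restrictions form a basis of $H^3(\mathfrak s)$. This is an invertible change of exterior generators over $H^*(\mathfrak l,\mathfrak s;\mathbb C)$. Hence (HS) can be rewritten as

$$H^*(\mathfrak l;V)=\Lambda(\eta_1,\ldots,\eta_r)\otimes H^*(\mathfrak l,\mathfrak s;V).\qquad∎\tag{7}$$

### 3.3. Deformation of $u^k$

Introduce the graded rings

$$R=\mathbb C[c_1,\ldots,c_k],\quad\deg c_i=i,\qquad A=R[u]/(u^k+c_1u^{k-1}+\cdots+c_k).$$

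The Lie algebra $\mathfrak g\otimes A$ over $R$ acts on the free $R$-module $S_\nu(\mathbb C^2\otimes A)$, where the Schur functor is taken over $R$. Let $C^\bullet$ be its Chevalley–Eilenberg complex with coefficients in the $R$-dual of this module. It is a bounded complex of finitely generated graded free $R$-modules, and its fiber at the origin computes $H^*(\mathfrak g_k;V_\nu^*)$.

**Lemma 6.** The cohomology of $C^\bullet$ vanishes in degrees not divisible by three. The modules $\mathcal H^j=H^{3j}(C^\bullet)$, $0\le j\le k$, are graded free, and their formation commutes with specialization of $c_1,\ldots,c_k$.

*Proof.* The complex $C^\bullet$ is the direct sum of a contractible complex and a minimal one, whose $i$th term is $R\otimes H^i(\mathfrak g_k;V_\nu^*)$. By Theorem 4 and (HS), these terms vanish unless $3\mid i$. So the differential of the minimal complex is zero. ∎

For $0\le i\le k-1$, let $w_i\colon A\to R$ extract the coefficient of $u^i$ in the basis $1,u,\ldots,u^{k-1}$. The cup product with the cocycle (6) for $w_i$ defines a map

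$$\theta_i\colon\mathcal H^j\to\mathcal H^{j+1}$$

of internal degree $-i$. These maps anticommute and square to zero.

Since $w_0(1)=1$, Lemma 5 shows that $(\mathcal H^\bullet,\theta_0)$ is exact in every fiber. It is therefore split exact. Consequently the modules

$$E^j=\mathcal H^j/\theta_0\mathcal H^{j-1}$$

are graded free and compatible with specialization, and $E^k=0$. By (7) with $r=1$ and $\eta_1=\theta_0$, the fiber of $E^j$ at the origin is $H^{3j}(\mathfrak g_k,\mathfrak g;V_\nu^*)$ as a graded space.

Set $m=k-1$ and $S=R[y_1,\ldots,y_m]$ with $\deg y_i=i$. The operator $\sum_{i=1}^my_i\theta_i$ has internal degree zero and defines a complex of graded free $S$-modules

$$0\to S\otimes_RE^0\to S\otimes_RE^1\to\cdots\to S\otimes_RE^m\to0.\tag{8}$$

**Proposition 7.** The points of $\operatorname{Spec}S$ at which the fiber of (8) is not exact form a set of codimension at least $m$.

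*Proof.* A point of $\operatorname{Spec}S$ is a pair $(f,w)$, where $w=\sum_{i\ge1}y_iw_i$ is a functional on $A_f$ with $w(1)=0$.

Suppose that $w(e_j)\ne0$ for some $j$. Since $w_0(1)=1$ and $w(1)=0$, the functionals $w_0$ and $w$ are independent on the span of the idempotents. By Lemma 5, the fiber of $\mathcal H^\bullet$ is free over $\Lambda(\theta_0,\theta_w)$. Its quotient by $\theta_0$ is then free over $\Lambda(\theta_w)$, so (8) is exact at $(f,w)$.

It remains to count the pairs for which $w$ kills all idempotents. The polynomials $f$ with exactly $r$ distinct roots form a set of dimension $r$. For each of them, such functionals form a space of dimension $k-r$. These pairs therefore form a set of dimension $k$, whereas $\dim S=2k-1$. ∎

### 3.4. Schur positivity

For a graded free module $M$, let $\operatorname{ch}M$ be the sum of $q^{\deg v}$ over a homogeneous basis $\{v\}$. We use the acyclicity lemma of Peskine and Szpiro [PS] in the following form: a complex $0\to M^0\to\cdots\to M^m\to0$ of finitely generated graded free modules over a polynomial ring in $m$ variables, whose cohomology has finite length, is exact except at $M^m$.

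**Lemma 8.** Let $0\to M^0\to\cdots\to M^m\to0$ be a complex of finitely generated graded free modules over a positively graded polynomial ring in at least $m$ variables. If its fibers are exact outside a set of codimension at least $m$, then

$$\frac{(-1)^m}{(1-q)^m}\sum_j(-1)^j\operatorname{ch}M^j\in\mathbb N[q,q^{-1}].$$

*Proof.* The non-exact locus is closed and homogeneous. Replace each variable of degree $n$ by the $n$th power of a new variable of degree one. This finite base change alters neither $\operatorname{ch}M^j$ nor the codimension of the locus.

Now restrict to a generic linear subspace of dimension $m$. It meets the locus at most in the origin, so the cohomology acquires finite length. By the acyclicity lemma it is concentrated in degree $m$. The displayed expression is its Hilbert series. ∎

**Theorem 9.** For all $k\ge1$ and $a\ge b\ge0$, the symmetric function $F_{a,b}$ is Schur positive.

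*Proof.* By Lemma 2 we may assume $a=b$. Theorem 4 and (5) give

$$\sum_j(-1)^j\operatorname{ch}E^j=(1-q^{-1})^mf_\nu(q^{-1})=(-1)^mq^{-m}(1-q)^mf_\nu(q^{-1}).$$

By Proposition 7, Lemma 8 applies to (8). Thus $f_\nu\in\mathbb N[q,q^{-1}]$. No negative powers occur, since $(1-q)^mf_\nu$ is a polynomial by (4). ∎

**Corollary 10** (Haglund's conjecture for two rows)**.** If $a\ge b\ge k-1$, then $J_{(a,b)}(x;q,q^k)/(1-q)^{a+b}$ is Schur positive.

*Proof.* By (2) and (3), this function equals

$$[d]!\,[b]!\,\prod_{i=k}^{b}[k+d+i]\cdot F_{a,b}.\qquad∎$$

## 4. Proof of the vanishing theorem

We realize $H^*(\mathfrak g_k,\mathfrak g;V)$ inside certain $D$-modules whose vanishing is detected by their $K$-invariants. This reduces a general $V$ to the trivial module.

The method of Sections 4.2 and 4.3 is modeled on Hotta and Kashiwara [HK]. Springer theory for the symmetric space used here appears in [Gr, Hen], and the detection of $D$-modules by their invariants is a theme of [LS]. We prove the statements that we need. General facts on $D$-modules can be found in [HTT].

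### 4.1. Self-adjoint endomorphisms

Let

$$\mathfrak p=\{X\in\operatorname{End}U\mid\omega(Xv,v')=\omega(v,Xv')\}\cong\Lambda^2U.$$

The trace form is nondegenerate on $\mathfrak p$, and we use it to identify $\mathfrak p$ with its dual. For $X\in\mathfrak p$ one has

$$\det(z-X)=\bigl(z^k+c_1(X)z^{k-1}+\cdots+c_k(X)\bigr)^2.$$

In this way $R$ is identified with $\mathbb C[\mathfrak p]^K$ [KR]. Let $\mathcal N=\{c_1=\cdots=c_k=0\}$ be the nilpotent cone.

For $X\in\mathcal N$, the space $U$ is an orthogonal sum of blocks $\mathbb C^2\otimes\mathbb C[u]/(u^j)$ on which $X$ acts as $u$. The $K$-orbits in $\mathcal N$ are thus indexed by the partitions of $k$. Each stabilizer is an extension of a product of symplectic groups by a unipotent group, and is therefore connected.

Let $X_0\in\mathcal N$ be multiplication by $u$. Its orbit $O$ is the open subset of $\mathcal N$ on which the rank is $2k-2$. Its stabilizer is $Z=SL_2(\mathbb C[u]/(u^k))$. Since $Z$ is the semidirect product of $SL_2$ with a unipotent group and $O=K/Z$, we have

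$$H^i(\mathfrak g_k,\mathfrak g;V)=H^i(Z,V)=\bigl(H^i(O,\mathcal O_O)\otimes V\bigr)^K.\tag{9}$$

The differential of $\operatorname{tr}X^j$ at $X_0$ is $jX_0^{j-1}$. Hence $dc_1,\ldots,dc_k$ are independent along $O$.

Let $\mathcal C$ be the category of strongly $K$-equivariant holonomic $D$-modules on $\mathfrak p$ supported on $\mathcal N$. We identify its objects with their global sections. Since the stabilizers are connected, $\mathcal C$ has exactly one simple object for each partition of $k$.

We write $\mathcal F$ for the Fourier transform. It is exact, preserves equivariance, and does not change the underlying $K$-module.

### 4.2. Two vector bundles on the flag variety

Let $\mathcal B$ be the variety of complete flags $F_\bullet$ in $U$ with $F_i^\perp=F_{2k-i}$. It has dimension $k^2$. Consider the following subbundles of $\mathcal B\times\mathfrak p$:

$$\widetilde{\mathfrak p}=\{(F_\bullet,X)\mid XF_i\subset F_i\},\qquad\widetilde{\mathcal N}=\{(F_\bullet,X)\mid XF_i\subset F_{i-1}\}.$$

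The weights of $\mathfrak p$ are the short roots of $K$, together with zero of multiplicity $k$. So these bundles have ranks $k^2$ and $k^2-k$, and each is the annihilator of the other.

Let $\pi$ and $\pi_0$ be their projections to $\mathfrak p$, and set

$$\mathcal G=\pi_+\mathcal O,\qquad\mathcal S=(\pi_0)_+\mathcal O.$$

Then

$$\mathcal G\cong\mathcal F\mathcal S,\qquad R\Gamma_{\mathcal N}\,\mathcal G\cong\mathcal S[-k].\tag{10}$$

The first isomorphism holds because the Fourier transform exchanges the $\delta$-modules of a subbundle and of its annihilator [Br]. The second is base change, since $\pi^{-1}(\mathcal N)=\widetilde{\mathcal N}$ is smooth of codimension $k$ in $\widetilde{\mathfrak p}$.

**Lemma 11.** Put $G=H^{-k}(\mathcal G)$ and $N=H^{-k}(\mathcal S)$, so that $G=\mathcal FN$.

1. Every simple object $L$ of $\mathcal C$ is a direct summand of $N$, and $\mathcal FL$ has support $\mathfrak p$.
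2. One has $H^i_{\mathcal N}(G)=0$ for $i\ne k$, and $H^k_{\mathcal N}(G)\cong N$.

*Proof.* Stratify $\widetilde{\mathfrak p}\times_{\mathfrak p}\widetilde{\mathfrak p}$ by the relative position $\sigma$ of the two flags. Let $\ell_s$ and $\ell_l$ be the numbers of short and long positive roots inverted by $\sigma$. The stratum has dimension

$$(k^2+\ell_s+\ell_l)+(k^2-\ell_s)=2k^2+\ell_l\le\dim\widetilde{\mathfrak p}+k.$$

So the defect of semismallness of $\pi$ is at most $k$. The decomposition theorem [BBD, dCM] gives

$$\mathcal G\cong\bigoplus_{j=-k}^{k}H^j(\mathcal G)[-j],\tag{11}$$

with all $H^j(\mathcal G)$ semisimple. By (10), each $H^j(\mathcal G)$ is a direct sum of modules $\mathcal FL$ with $L$ simple in $\mathcal C$.

Suppose that $X$ has $k$ distinct eigenvalues. Then $U$ is the orthogonal sum of $k$ eigenspaces of dimension two. A point of $\pi^{-1}(X)$ consists of an ordering of these planes and a line in each, so $\pi^{-1}(X)$ is a disjoint union of $k!$ copies of $(\mathbb P^1)^k$.

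On this locus, $G$ is therefore the local system of the covering that orders the eigenvalues. The covering is connected because $\widetilde{\mathfrak p}$ is irreducible. Its monodromy is thus the regular representation of $\mathfrak S_k$, and $G$ has one simple summand of full support for each partition of $k$, pairwise non-isomorphic. By counting, these are all the modules $\mathcal FL$. This proves (1).

By (10) and (11), the complex $R\Gamma_{\mathcal N}\mathcal G$ has no cohomology in negative degrees, and $R\Gamma_{\mathcal N}(G)[k]$ is a direct summand of it. Hence $H^i_{\mathcal N}(G)=0$ for $i<k$. The vanishing for $i>k$ holds because $\mathcal N$ is defined by $k$ equations.

By (1), the local cohomology of every $H^j(\mathcal G)$ is then concentrated in degree $k$. Taking the cohomology of degree zero in the second isomorphism of (10) gives $H^k_{\mathcal N}(G)\cong N$. ∎

### 4.3. Modules supported on the nilpotent cone

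**Lemma 12.** For every finite-dimensional $K$-module $V$, the $R$-module $(G\otimes V)^K$ is finitely generated.

*Proof.* Choose a $K$-stable good filtration on $G$. Since $G=\mathcal FN$, the constant coefficient operators $c_i(\partial)$ act locally nilpotently on $G$. Together with equivariance, this shows that $\operatorname{gr}G$ is supported on

$$\Sigma=\{(X,Y)\in\mathfrak p\times\mathcal N\mid[X,Y]=0\}.$$

Let $I$ be a power of the ideal of $\Sigma$ that annihilates $\operatorname{gr}G$. Then $(\operatorname{gr}G\otimes V)^K$ is finitely generated over the graded ring $B=(\mathbb C[\mathfrak p\times\mathfrak p]/I)^K$. It suffices to show that $B$ is finite over $R$.

Let $(X,Y)\in\Sigma$ with $X\in\mathcal N$. The two commuting nilpotent operators kill a common line, and they preserve its orthogonal complement. By induction they strictly lower a common flag in $\mathcal B$. A cocharacter of $K$ therefore contracts $(X,Y)$ to zero, and all homogeneous invariants of positive degree vanish at $(X,Y)$.

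It follows that $B/(c_1,\ldots,c_k)B$ is finite-dimensional. By the graded Nakayama lemma, $B$ is finite over $R$. ∎

Below, $\mathbb C$ denotes the $R$-module $R/(c_1,\ldots,c_k)$.

**Proposition 13.** Let $M$ be an object of $\mathcal C$.

1. One has $\operatorname{Ext}^p_R(\mathbb C,M)=0$ for $p>0$.
2. If $M\ne0$, then $M^K\ne0$.

*Proof.* Both properties are preserved by extensions, so we may assume that $M$ is simple.

(1) By Lemmas 11 and 12, each $(G\otimes V)^K$ is a finitely generated $R$-module whose local cohomology at the origin is concentrated in degree $k$. It is therefore free at the origin. Its top local cohomology $(N\otimes V)^K$ is then a direct sum of copies of the injective hull of $\mathbb C$. Summing over the irreducible $V$, we see that $N$ is an injective $R$-module. So is its direct summand $M$.

(2) By Lemma 11, $\mathcal FM$ is a nonzero vector bundle with connection near a generic point $X$. The orbit of $X$ is closed, and its stabilizer is the connected group $SL_2^k$. The Lie algebra of the stabilizer acts through vector fields vanishing at $X$, so the stabilizer acts trivially on the fiber at $X$.

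The restriction of $\mathcal FM$ to the orbit thus has a nonzero invariant section. It lifts to $\mathcal FM$ because $K$ is reductive. Finally, $M\cong\mathcal FM$ as $K$-modules. ∎

### 4.4. Proof of Theorem 4

Let $\mathfrak p^\circ=\mathfrak p\setminus(\mathcal N\setminus O)$. In this open set, $O$ is the smooth closed subscheme defined by the regular sequence $c_1,\ldots,c_k$. Let $\delta_O$ be the $k$th local cohomology sheaf of $\mathcal O_{\mathfrak p^\circ}$ along $O$, and put

$$M^i=H^i(\mathfrak p^\circ,\delta_O).$$

These are the cohomology modules of the direct image of $\delta_O$ to $\mathfrak p$, so they belong to $\mathcal C$.

The Koszul cochain complex of $c_1,\ldots,c_k$ on $\delta_O$ is a $K$-equivariant resolution of $\mathcal O_O$. It yields a spectral sequence

$$\operatorname{Ext}^p_R(\mathbb C,M^i)\Longrightarrow H^{p+i}(O,\mathcal O_O).$$

By Proposition 13(1) it degenerates, and (9) becomes

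$$H^i(\mathfrak g_k,\mathfrak g;V)\cong\operatorname{Hom}_R\bigl(\mathbb C,(M^i\otimes V)^K\bigr).\tag{12}$$

Suppose that $3\nmid i$. For $V=\mathbb C$, the left side of (12) vanishes by (FGT) and (HS). Since $c_1,\ldots,c_k$ act locally nilpotently on $M^i$, this forces $(M^i)^K=0$. Proposition 13(2) then gives $M^i=0$. Hence (12) vanishes for every $V$. ∎

## 5. Concluding remarks

We have proved (1) for two-row partitions with $b\ge k-1$ by realizing the Schur coefficients of $F_{a,a}$ as Hilbert series. Two limitations of the argument deserve comment.

(i) For $b\le k-2$, Theorem 9 shows that

$$\prod_{i=b+1}^{k-1}[k+d+i]\cdot\frac{J_{(a,b)}(x;q,q^k)}{(1-q)^{a+b}}$$

is Schur positive. In particular, the Schur coefficients in (1) take nonnegative values at every real $q>0$, for all two-row partitions and all $k$. We have not removed the extra factor. Doing so by the present method would require a complex of length $b$ in place of (8).

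(ii) Proposition 3 extends to rectangles with $r$ rows, with $\mathfrak{sl}_r$ in place of $\mathfrak{sl}_2$. The relative cohomology with trivial coefficients then has $(r-1)(k-1)$ exterior generators. However, the analogue of Lemma 5 gives no exactness over the polynomials with a single root, and these have codimension only $k-1$. The two numbers agree precisely for $r=2$ when $k\ge2$, so more rows will need a further idea.

## References

[AH] M. Anshelevich and Y.-C. Huang, *Gaussian ensembles, Jack extreme characters, and Jack positivity*, arXiv:2612.40890.

[AHW] P. Alexandersson, J. Haglund and G. Wang, *Some conjectures on the Schur expansion of Jack polynomials*, J. Comb. 12 (2021).

[BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[Bh] A. Bhattacharya, *Haglund's positivity conjecture for multiplicity one pairs*, preprint (2022).

[Br] J.-L. Brylinski, *Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques*, Astérisque 140–141 (1986).

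[dCM] M. A. de Cataldo and L. Migliorini, *The Hodge theory of algebraic maps*, Ann. Sci. École Norm. Sup. 38 (2005).

[FGT] S. Fishel, I. Grojnowski and C. Teleman, *The strong Macdonald conjecture and Hodge theory on the loop Grassmannian*, Ann. of Math. 168 (2008).

[Gr] M. Grinberg, *A generalization of Springer theory using nearby cycles*, Represent. Theory 2 (1998).

[Han] P. Hanlon, *Cyclic homology and the Macdonald conjectures*, Invent. Math. 86 (1986).

[He] J. He, *A characteristic map for the symmetric space of symplectic forms over a finite field*, Int. Math. Res. Not. (2022).

[Hen] A. Henderson, *Fourier transform, parabolic induction, and nilpotent orbits*, Transform. Groups 6 (2001).

[HK] R. Hotta and M. Kashiwara, *The invariant holonomic system on a semisimple Lie algebra*, Invent. Math. 75 (1984).

[HKOY] J. Haglund, J. S. Kim, J. Oh and M. Yoo, *The e-expansion of integral form Macdonald polynomials*, arXiv:2610.34772.

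[HS] G. Hochschild and J.-P. Serre, *Cohomology of Lie algebras*, Ann. of Math. 57 (1953).

[HTT] R. Hotta, K. Takeuchi and T. Tanisaki, *D-Modules, Perverse Sheaves, and Representation Theory*, Birkhäuser (2008).

[KR] B. Kostant and S. Rallis, *Orbits and representations associated with symmetric spaces*, Amer. J. Math. 93 (1971).

[LS] T. Levasseur and J. T. Stafford, *Invariant differential operators on the tangent space of some symmetric spaces*, Ann. Inst. Fourier 49 (1999).

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press (1995).

[PS] C. Peskine and L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973).

[Y1] M. Yoo, *A combinatorial formula for the Schur coefficients of the integral form of the Macdonald polynomials in the two column and certain hook cases*, Ann. Comb. 16 (2012).

[Y2] M. Yoo, *Schur coefficients of the integral form Macdonald polynomials*, Tokyo J. Math. 38 (2015).
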